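\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\CD}{\mathcal D}
\newcommand{\SR}{\mathsf R}
\newcommand{\SB}{\mathsf B}
\newcommand{\SC}{\mathsf C}
\newcommand{\SF}{\mathsf F}
\newcommand{\SK}{\mathsf K}
\newcommand{\Ss}{\mathsf S}
\newcommand{\sa}{\mathsf a}
\newcommand{\sg}{\mathsf c}
\newcommand{\ot}{\otimes}
\newcommand{\fsl}{\mathfrak{sl}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
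\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Unitary dual, fusion and R-operator for the modular double]
{Unitary dual, fusion rules and R-operator for the modular double
of $U_q(\fsl(2,\BR))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The R-operator of the modular double of $U_q(\fsl(2,\BR))$,
$q=e^{\pi ib^2}$, was diagonalized by Bytsko and Teschner on tensor products of
principal series representations.

We find all unitary representations on which this R-operator satisfies the
Yang--Baxter equation. The irreducible ones are the trivial representation, the
principal series and a complementary series. For real $b$ this proves
Maz\'a\v{c}'s conjecture on the unitary dual of the quantum group
$SL_q^+(2,\BR)$. We then decompose the tensor product of any two irreducible
representations and diagonalize the R-operator on it, including the discrete
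summands. The three theorems hold both for real $b$ and for $|b|=1$.
\end{abstract}
\maketitle

\section{Introduction}

Noncompact quantum groups enter two-dimensional quantum field theory through
their unitary representations. In Liouville theory the relevant ones are the
principal series $\CP_s$, $s\ge0$, of Faddeev's modular double of
$U_q(\fsl(2,\BR))$, $q=e^{\pi ib^2}$ \cite{F,PT}. They correspond to Virasoro
modules with central charge $1+6Q^2$ and weight $h_s=s^2+Q^2/4$, where
$Q=b+b^{-1}$.

Bytsko and Teschner \cite{BT} studied the co-product, the Haar measure and the
R-operator on this family. They showed that the Clebsch--Gordan maps of
\cite{PT} diagonalize the R-operator, and they suggested that the modular
double should define a locally compact quantum group. After the work of Ip
\cite{I}, such a quantum group $SL_q^+(2,\BR)$ was constructed for real $b$ by
De Commer, Schrader, Shapiro and Voigt \cite{DSSV}, together with its higher
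rank versions.

One may then ask for \emph{all} of its unitary representations. The principal
series only accounts for weights $h\ge Q^2/4$. Ip and Man \cite{IM} found
further positive representations, with vanishing Casimir. Recently
Maz\'a\v{c} \cite{M} constructed a complementary series $\CP_s$,
$s\in i(0,Q/2)$, which covers $0<h<Q^2/4$. He conjectured that the trivial
representation and these two series exhaust the unitary dual, so that the latter
matches the list $h\ge0$ of unitary Virasoro modules.

We prove this conjecture (Theorem~\ref{T1} and Corollary~\ref{C1}). We then
extend the Clebsch--Gordan decomposition of \cite{PT} and the diagonalization
theorem of \cite{BT} to the whole unitary dual (Theorems~\ref{T2} and
\ref{T3}). The tensor product of two complementary series representations
contains finitely many discrete summands. Their weights are those known from
the poles of the Virasoro fusion kernel \cite{CGMP}, and complementary series
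also appear in the recoupling calculations of \cite{M}. Our contribution here is
the proof of the Hilbert space decomposition.

The classification differs from Schm\"udgen's \cite{S}, where strong
commutativity of the Casimir with the generators is part of the definition. We
assume only one identity between unitary operators. The existence of a Casimir,
and the analyticity needed to work with it, have to be derived.

The main tool is a unitary operator function $Y(z)$ attached to each
representation. It is modelled on the Baxter operators of Schrader and Shapiro
\cite{SS}. A symmetry argument of Gelfand's type shows that its values commute.
In the scalar case we show that $Y$ is meromorphic, and a count of its zeros
identifies it. For tensor products we follow Nidaiev and Teschner \cite{NT} in
reducing to Kashaev's spectral problem \cite{Ka,TF,SS}. For complementary series
the reduction is no longer unitary, and the discrete summands form its cokernel.

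\section{Definitions and main results}

\subsection{Unitary representations}
Throughout, either $b\in(0,1]$ or $b=e^{i\vartheta}$ with $0<\vartheta<\pi/2$.
In both cases $Q=b+b^{-1}$ is positive. Let $\Phi$ be Faddeev's quantum
dilogarithm, so that $\Phi(z)=g_b(e^{2\pi bz})$ in the notation of \cite{BT}.
It is unimodular on $\BR$, and we put $\Phi(-\infty)=1$.

Hilbert spaces are separable. An \emph{extended} self-adjoint operator is a
spectral measure on $[-\infty,\infty)$. It is \emph{finite} if it has no mass at
$-\infty$.

\begin{defn}
A \emph{unitary representation} of the modular double on a Hilbert space $V$
consists of a self-adjoint operator $p$ and extended self-adjoint operators
$x,y$ such that, for all real $t,\alpha,\gamma$,
\begin{gather}
e^{2\pi itp}\,x\,e^{-2\pi itp}=x+t,\qquad
e^{2\pi itp}\,y\,e^{-2\pi itp}=y-t,\label{cov}\\
\Phi(\alpha+y)\,\Phi(\alpha+\gamma-p)\,\Phi(\gamma+x)
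=\Phi(\gamma+x)\,\Phi(\alpha+\gamma+p)\,\Phi(\alpha+y).\label{rel}
\end{gather}
An intertwiner is a bounded operator that intertwines all bounded functions of
$p$, $x$ and $y$.
\end{defn}

For $0<b<1$ the usual generators are $K=e^{-\pi bp}$ and
$E=e^{2\pi bx}/(2\sin\pi b^2)$, $F=e^{2\pi by}/(2\sin\pi b^2)$, where $E$ and
$F$ may have kernels. Formally, the coefficient of $e^{2\pi b(\alpha+\gamma)}$
in \eqref{rel} is $[E,F]=(K^2-K^{-2})/(q-q^{-1})$. The R-operator of
\cite{F,BT} reads
\begin{equation}\label{R}
\SR=e^{-\pi ip_1p_2}\,\Phi(x_1+y_2)\,e^{-\pi ip_1p_2},
\end{equation}
with subscripts labelling tensor factors. Given \eqref{cov}, relation
\eqref{rel} is equivalent to the Yang--Baxter equation for $\SR$ on
$\CP_0\ot V\ot\CP_0$; see Lemma~\ref{LYB}.

\subsection{The representations $\CP_s$}
The trivial representation $\mathbf 1$ is $V=\BC$ with $p=0$ and
$x=y=-\infty$. Let
\[
\Lambda=[0,\infty)\cup i(0,\tfrac Q2),\qquad
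Y_s(z)=\Phi(z+s)\Phi(z-s),\qquad U_s(z)=e^{-\pi iz^2}Y_s(z).
\]
For $s\in\Lambda$ the function $Y_s$ is unimodular on $\BR$. We define $\CP_s$
on $L^2(\BR)$ by letting $x$ be multiplication by the variable, and
\begin{equation}\label{Ps}
p=\tfrac1{2\pi i}\partial_x,\qquad y=-U_s(-p)\,x\,U_s(-p)^*.
\end{equation}
For real $s$, conjugation by $w_b(p-s)$ takes the representation $\CP_s$ of
\cite{BT} to this form. Imaginary $s$ gives the complementary series.

\subsection{The unitary dual}
\begin{thm}\label{T1}
{\rm(i)} The $\CP_s$, $s\in\Lambda$, are irreducible and pairwise inequivalent
unitary representations.

{\rm(ii)} Every unitary representation is equivalent to
\[
(\mathbf 1\ot M_{\rm triv})\ \oplus\ \int_\Lambda^\oplus\CP_s\ot M_s\,d\nu(s).
\]
The class of $\nu$ and the dimensions of the multiplicity spaces are uniquely
determined.
\end{thm}

\begin{cor}\label{C1}
For real $b$ the locally compact quantum group $SL_q^+(2,\BR)$ is of type~I. Its
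unitary dual is $\{\mathbf 1\}\cup\{\CP_s:s\in\Lambda\}$.
\end{cor}

The passage from Theorem~\ref{T1} to the corollary is explained in
Appendix~\ref{App}.

\subsection{Tensor products}
The co-product $\Delta(K)=K\ot K$, $\Delta(E)=E\ot K+K^{-1}\ot E$, and likewise
for $F$, takes the integrated form $\Delta p=p_1+p_2$ and
\begin{equation}\label{cop}
\begin{aligned}
\Phi(\gamma+\Delta x)&=\Phi(\gamma+x_1-\tfrac12p_2)\,\Phi(\gamma+x_2+\tfrac12p_1),\\
\Phi(\alpha+\Delta y)&=\Phi(\alpha+y_2+\tfrac12p_1)\,\Phi(\alpha+y_1-\tfrac12p_2).
\end{aligned}
\end{equation}
Self-adjoint operators $\Delta x$, $\Delta y$ with these properties exist by the
pentagon relation \eqref{pent}.

\begin{thm}\label{T2}
Let $s_1,s_2\in\Lambda$ and $\sigma_j=\Im s_j$. Then $\CP_{s_1}\ot\CP_{s_2}$ is
a unitary representation, and
\begin{equation}\label{fus}
\CP_{s_1}\ot\CP_{s_2}\;\simeq\;\int_{(0,\infty)}^\oplus\CP_s\,ds\ \oplus\
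\bigoplus_n\CP_{i(\sigma_1+\sigma_2-Q/2-nb)},
\end{equation}
where $n$ runs over the integers with $0\le n\Re b<\sigma_1+\sigma_2-Q/2$.
\end{thm}

There are no discrete summands when $\sigma_1+\sigma_2\le Q/2$. This includes
the cases treated in \cite{PT} and, for $\fsl_2$, in \cite{IM}.

\subsection{Diagonalization of the R-operator}
Let $\SB_{s_1s_2}:\CP_{s_1}\ot\CP_{s_2}\to\CP_{s_2}\ot\CP_{s_1}$ be $\SR$
followed by the flip. Let $\Omega$ act on the component $\CP_{s_3}$ of
\eqref{fus}, continuous or discrete, as the scalar
\[
e^{-\pi i(h_{s_3}-h_{s_1}-h_{s_2})},\qquad h_s=s^2+\tfrac14Q^2 .
\]

\begin{thm}\label{T3}
For all $s_1,s_2\in\Lambda$ the operator $\SB_{s_1s_2}$ is a unitary
intertwiner, and $\SB_{s_2s_1}\SB_{s_1s_2}=\Omega^2$. If $s_1=s_2$, then
$\SB_{s_1s_1}=\Omega$. Consequently the unitary equivalences $\SC_{s_1s_2}$ in
\eqref{fus} can be chosen so that
\[
\SC_{s_2s_1}\SB_{s_1s_2}=\Omega\,\SC_{s_1s_2}\qquad\text{for all }s_1,s_2\in\Lambda .
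\]
\end{thm}

For real $s_1,s_2$ this is the formula of \cite[Theorem 6]{BT}, with $h_s$ as in
Appendix~A of that paper.

\begin{rem}
Theorems~\ref{T1}--\ref{T3} are proved for real $b$ and for $|b|=1$ at the same
time. For $|b|=1$ and $b\ne1$ we do not construct the locally compact quantum
group, whose existence is proposed in \cite{M}. This is the only reason why
Corollary~\ref{C1} is restricted to real $b$.
\end{rem}

\section{Preliminaries and auxiliary results}

\subsection{Special functions}
The facts on $\Phi$ in this subsection and the next can be found, for both
regimes of $b$, in \cite{FKV}. For $|\Im z|<Q/2$,
\[
\Phi(z)=\exp\int_{\BR+i0}\frac{e^{-2izw}}{4\sinh(bw)\sinh(w/b)}\frac{dw}w .
\]
The function $\Phi$ is meromorphic. Its poles are $i(Q/2+jb+l/b)$ and its zeros
are $-i(Q/2+jb+l/b)$, where $j,l\in\BZ_{\ge0}$. With $\zeta=e^{\pi i(Q^2-2)/12}$,
\begin{equation}\label{Phi}
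\begin{gathered}
\Phi(z-\tfrac{ib}2)=(1+e^{2\pi bz})\,\Phi(z+\tfrac{ib}2),\\
\Phi(z)\Phi(-z)=\zeta e^{\pi iz^2},\qquad \overline{\Phi(\bar z)}\,\Phi(z)=1 .
\end{gathered}
\end{equation}
In horizontal strips $\Phi(z)\to1$ exponentially fast as $\Re z\to-\infty$.
Hence $|\Phi(z)|\sim e^{-2\pi\Re z\Im z}$ as $\Re z\to+\infty$. We shall also
use
\begin{equation}\label{UU}
U_s(z)U_s(-z)=\zeta^2e^{2\pi is^2},\qquad Y_s(0)=\zeta e^{\pi is^2}.
\end{equation}

Put
\[
\varphi(t)=\zeta e^{\pi i/4}e^{-\pi it^2}\Phi(\tfrac{iQ}2-t),\qquad
\tilde\varphi(t)=\overline{\varphi(-\bar t)}.
\]
Both functions have poles at $-i(jb+l/b)$, with residue $i/2\pi$ at $0$. The
function $1/\tilde\varphi$ is holomorphic for $\Im t<Q$. All three grow at most
exponentially in horizontal strips. By \eqref{Phi},
\begin{equation}\label{shift}
\varphi(t+ib)=q(e^{2\pi bt}-1)\varphi(t),\qquad
\tilde\varphi(t+ib)=q^{-1}(e^{-2\pi bt}-1)\tilde\varphi(t).
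\end{equation}

\subsection{Operator identities}
For real affine combinations of position and momentum operators write
$\{A,B\}=2\pi i[A,B]$. Then
\[
e^{2\pi itA}Be^{-2\pi itA}=B+t\{A,B\},\qquad
e^{\pi iA^2}Be^{-\pi iA^2}=B+\{A,B\}A .
\]
We call $(P,X)$ a \emph{canonical pair} if $\{P,X\}=1$. The pentagon relation
for such a pair has the two forms
\begin{equation}\label{pent}
\Phi(P)\Phi(X)\Phi(P)^*=\Phi(X)\Phi(X+P),\qquad
\Phi(X)^*\Phi(P)\Phi(X)=\Phi(X+P)\Phi(P).
\end{equation}
In the representation where $P$ is multiplication by $t$, the operators
$\Phi(X)$ and $\Phi(X)^*$ are the convolutions with $\varphi(t+i0)$ and
$\tilde\varphi(t+i0)$. With $\sa=e^{\pi iP^2}$, $\sg=e^{\pi iX^2}$ and the
parity operator $\Pi$, a Gaussian integral gives
\begin{equation}\label{Four}
\SF:=\sa\sg\sa=\sg\sa\sg,\qquad \SF^2=i\Pi,\qquad
\SF P\SF^*=-X,\qquad \SF X\SF^*=P .
\end{equation}

Let $\CW$ be the span of the functions $t^ne^{-at^2+ct}$ with $\Re a>0$. It is
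stable under $\sa$, $\sg$, complex translations and multiplication by
exponentials.

\subsection{The Baxter function of a representation}
\begin{lem}\label{Lker}
A unitary representation is the direct sum of a multiple of $\mathbf 1$ and a
representation in which $x$ and $y$ are finite.
\end{lem}
\begin{proof}
Let $e$ be the spectral projection of $x$ at $-\infty$. It commutes with $p$.
Compress \eqref{rel} by $e$ and put $\tau=\alpha+\gamma$:
\[
e\Phi(\alpha+y)e\;\Phi(\tau-p)=\Phi(\tau+p)\;e\Phi(\alpha+y)e .
\]
As $\alpha\to-\infty$ we get $\Phi(\tau-p)e=\Phi(\tau+p)e$ for all $\tau$. Since
$\Phi$ is not periodic, $p=0$ on $\Ran e$. By \eqref{cov}, the spectral measure
of $y$ in a vector of $\Ran e$ is then translation invariant, so it sits at
$-\infty$. The relations are symmetric under $(p,x,y)\mapsto(-p,y,x)$. Thus $e$
is also the spectral projection of $y$ at $-\infty$.
\end{proof}

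Suppose now that \eqref{cov} holds with $x,y$ finite, and put $(P,X)=(-p,-x)$.
By the Stone--von Neumann theorem, $V=L^2(\BR)\ot M$ with $(P,X)$ acting
irreducibly on the first factor. The same theorem, applied to the canonical pair
$(P,y)$, gives $y=U(P)XU(P)^*$. Here $U$ is a measurable function with values in
the unitary group of $M$.

\begin{lem}\label{Lnf}
Relation \eqref{rel} holds if and only if there is a measurable function $Y$,
with values in the unitary group of $M$, such that
\begin{equation}\label{nf}
U(P)\Phi(\alpha+X)U(P)^*=\Phi(\alpha+X-P)\,Y(\alpha+X)\,\Phi(\alpha+X+P),
\qquad\alpha\in\BR .
\end{equation}
The intertwiners between two such representations are the operators $1\ot T$,
where $T$ intertwines the functions $Y$. For $s\in\Lambda$, \eqref{nf} holds
with $U=U_s$ and $Y=Y_s$.
\end{lem}
We call $Y$ the \emph{Baxter function} of the representation.
\begin{proof}
Let $A_\pm=\Phi(\alpha+X\pm P)$. By \eqref{pent},
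\[
\Phi(\alpha+\gamma-p)\Phi(\gamma+x)=A_+^*\Phi(\gamma+x)A_+,\qquad
\Phi(\gamma+x)\Phi(\alpha+\gamma+p)=A_-\Phi(\gamma+x)A_-^* .
\]
So \eqref{rel} says that $A_-^*\Phi(\alpha+y)A_+^*$ commutes with every
$\Phi(\gamma+x)$. The translates of $\Phi$ separate points, so this means that
it is a function of $X$. Conjugation by $e^{2\pi i\alpha P}$ gives the
dependence on $\alpha$. The statement on intertwiners follows because the
operators $\Phi(\alpha+y)$ determine $y$.

For real $s$, $U_s(P)$ is a constant times
$\Phi(-P-s)^*\Phi(P-s)e^{2\pi isP}$. Conjugating successively by these three
factors, from right to left, gives
\[
\Phi(X)\mapsto\Phi(X+s)\mapsto\Phi(X+s)\Phi(X+P)\mapsto
\Phi(X-P)\Phi(X+s)\Phi(X-s)\Phi(X+P).
\]
The functions $Y_s^{\pm1}$ are bounded on $\BR$ and holomorphic in $s$ for
$|\Im s|<Q/2$. So \eqref{nf}, with $U_s^{-1}$ in place of $U_s^*$, extends to
this strip.
\end{proof}

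\subsection{A product formula}
Assume \eqref{nf}, and put $W(t)=e^{-\pi it^2}U(t)$ and
$Z(t)=e^{-2\pi it^2}Y(t)$. For $\xi\in\CW$ write $Z(\xi)=\int Z(t)\xi(t)\,dt$,
and similarly for $W$. Let $H'$ be the transpose, acting on $\CW$, of the
difference operator
\[
(Hf)(t)=q^{-1}e^{2\pi bt}\bigl(f(t-ib)-f(t)\bigr)-qe^{-2\pi bt}f(t).
\]

\begin{lem}\label{Lprod}
For all $\xi,\eta\in\CW$,
\[
Z(\xi)W(\eta)=Z(\eta)W(\xi),\qquad Z(H'\xi)W(\eta)=Z(\xi)W(H'\eta).
\]
\end{lem}
\begin{proof}
Since $\Phi(X\pm P)=\sa^{\pm1}\Phi(X)\sa^{\mp1}$, equation \eqref{nf} at
$\alpha=0$ reads
\[
\sa U(P)\Phi(X)U(P)^*\sa=\Phi(X)\,\sa Y(X)\sa\,\Phi(X).
\]
By \eqref{Four}, $\sa Y(X)\sa=\sg^*\SF Z(X)\SF\sg^*=i\sg^*Z(P)\Pi\sg^*$. Also
$\Phi(X)\sg^*=\zeta\Phi(-X)^*$. Therefore
\begin{equation}\label{hex}
\Phi(-X)\,e^{2\pi iP^2}W(P)\,\Phi(X)=i\zeta^2\,Z(P)\,\Phi(X)^*\Pi\,W(P).
\end{equation}
We pair the Schwartz kernels of both sides, in the $P$-representation, with
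\[
\Xi(t,t')=\xi(t)\eta(t')/\tilde\varphi(t+t').
\]
This function is holomorphic for $\Im t,\Im t'<Q/2$, has Gaussian decay in the
real directions, and vanishes for $t+t'=0$.

On the right, $\Phi(X)^*$ is the sum of $1_{X<0}$ and the convolution with the
bounded function $\tilde\varphi(t)-i/(2\pi t)$. The projection $1_{X<0}$ is the
strong limit of the convolutions with $i/(2\pi(t+i\epsilon))$. As $\Xi$ vanishes
for $t+t'=0$, dominated convergence shows that the pairing equals
$i\zeta^2Z(\xi)W(\eta)$.

On the left, $\Phi(-X)$ is the transpose of $\Phi(X)$, and $\Phi(X)\ot\Phi(X)$
is continuous on Schwartz space. So the pairing is the integral of
$e^{2\pi ik^2}W(k)$ against $\bigl((\Phi(X)\ot\Phi(X))\Xi\bigr)(k,k)$. Thus, for
any $\delta>0$,
\begin{gather*}
i\zeta^2Z(\xi)W(\eta)=\int_\BR dk\;e^{2\pi ik^2}W(k)
\iint_{(\BR-i\delta)^2}J_k(t,t')\,\xi(t)\eta(t')\,dt\,dt',\\
J_k(t,t')=\frac{\varphi(k-t)\varphi(k-t')}{\tilde\varphi(t+t')} .
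\end{gather*}
The symmetry of $J_k$ gives the first identity. By \eqref{shift},
\[
J_k(t-ib,t')=(e^{2\pi b(k-t)}-1)(q^2e^{-2\pi b(t+t')}-1)J_k(t,t'),
\]
and hence
\[
H_tJ_k=\bigl(qe^{2\pi b(k-t-t')}-q^{-1}e^{2\pi bk}-qe^{-2\pi bt}-qe^{-2\pi bt'}\bigr)J_k
=H_{t'}J_k .
\]
For each fixed $k$, the function $J_k$ is holomorphic for $\Im t,\Im t'<0$, with
at most exponential growth in horizontal strips. A contour shift in the inner
integral therefore moves $H$ to the test functions. This gives the second
identity.
\end{proof}

\subsection{A difference equation}
\begin{lem}\label{Ldiv}
Let $Y$ be meromorphic on $\BC$, holomorphic for $\Im z<0$ and unimodular on
$\BR$. Suppose that in each horizontal strip $Y(z)=O(e^{c(\Re z)^2})$ for some
$c$ as $|\Re z|\to\infty$. Suppose also that, for some $C\in\BC$,
\begin{equation}\label{diff}
Y(z-\tfrac{ib}2)=\mu(z)\,Y(z+\tfrac{ib}2),\qquad
\mu(z)=1+Ce^{2\pi bz}+e^{4\pi bz}.
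\end{equation}
Then $Y$ is a constant multiple of $Y_s$ for some $s\in\Lambda$.
\end{lem}
\begin{proof}
Let $d(z)=\ord_zY$. Put $n(z)=d(z)\ge0$ for $\Im z<0$, and $n(z)=0$ otherwise.
Unimodularity gives $d(z)=n(z)-n(\bar z)$. Write
$\delta_bf(z)=f(z-\frac{ib}2)-f(z+\frac{ib}2)$. Then $\delta_bd=\ord\mu$ has
period $i/b$, so $\delta_{1/b}\delta_bd=0$. With $\varpi=(b^{-1}-b)/2$, define
\[
D(z)=\delta_{1/b}\delta_bn(z)=n(z-\tfrac{iQ}2)+n(z+\tfrac{iQ}2)-n(z-i\varpi)-n(z+i\varpi).
\]
The sets $\{\pm iQ/2\}$ and $\{\pm i\varpi\}$ are stable under complex
conjugation. Hence $D(\bar z)=D(z)$. Since $0\le\Re\varpi<Q/2$, the function $D$
vanishes for $\Im z\ge Q/2$. So it is supported in $|\Im z|<Q/2$.

We claim that $D\ge0$. For $\Im z\ge0$ we have
$D(z)=n(z-\frac{iQ}2)-n(z-i\varpi)$. If $\Im(z-i\varpi)\ge0$, the second term
vanishes. Otherwise both points lie in the lower half-plane and differ by $ib$,
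so $D(z)=\ord_{z-i/(2b)}\mu\ge0$. The claim follows by symmetry.

Since $n$ vanishes in the upper half-plane, telescoping gives
\begin{equation}\label{tele}
n(z)=\sum_{j,l\ge0}D(z+\tfrac{iQ}2+ijb+il/b).
\end{equation}
Apply $\delta_b$. For $\Im z\ll0$, and then for all $z$ by periodicity, we obtain
\[
\ord_z\mu=\sum_{l\in\BZ}D(z+\tfrac i{2b}+il/b).
\]
Now $\mu$ has exactly two zeros modulo $i/b$. So $D$ consists of two points
$s,s'$, counted with multiplicity, and
$\mu(z)=(1+e^{2\pi b(z-s)})(1+e^{2\pi b(z-s')})$. The leading coefficient shows
that $s+s'\in(i/b)\BZ$. The symmetry of $D$ shows that $s+s'$ is real. Hence
$s'=-s$, and $s^2$ is real. As $|\Im s|<Q/2$, we may take $s\in\Lambda$.

By \eqref{tele}, $Y$ and $Y_s$ have the same zeros and poles. Both satisfy
\eqref{diff}. So $Y/Y_s$ is entire, has period $ib$ and is unimodular on $\BR$.
By the growth bound and the Phragm\'en--Lindel\"of theorem it is bounded on a
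period strip. It is therefore constant.
\end{proof}

\subsection{The multiplicity space of a tensor product}
On $\CP_{s_1}\ot\CP_{s_2}$ put
\begin{gather*}
P=-p_1-p_2,\qquad X=-x_1+\tfrac12p_2,\qquad u=-p_2,\qquad
v=x_1-x_2+\tfrac12(p_1-p_2),\\
r=u-v,\qquad w=r-P .
\end{gather*}
Then $(P,X)$ and $(u,v)$ are mutually commuting canonical pairs. So
$L^2(\BR^2)=L^2(\BR)\ot M$, with $(u,v)$ acting irreducibly on $M$. From now on
$\sa,\sg,\SF,\Pi$ refer to the pair $(u,v)$. We abbreviate $Y_j=Y_{s_j}$ and
$U_j=U_{s_j}$.

\begin{lem}\label{Lten}
After the conjugation $T\mapsto\Phi(w)^*T\Phi(w)$, the tensor product is a
unitary representation with $\Delta x=-X$ and Baxter function
\begin{equation}\label{Y12}
Y_{12}(z)=\Phi(z-r)\,Y_2(z+v)\,\Phi(z+u+v)\,Y_1(z+u)\,\Phi(z+r).
\end{equation}
The operator $\SB_{s_1s_2}$ becomes $1\ot B_{12}$, where
$B_{12}=i\zeta\,\SF^*Y_2(-u)$, and $B_{12}Y_{12}(z)=Y_{21}(z)B_{12}$.
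\end{lem}
\begin{proof}
By \eqref{pent}, $\Delta x=-\Phi(w)X\Phi(w)^*$. Put $z=\alpha+X$. By \eqref{cop}
and \eqref{nf},
\[
\Phi(\alpha+\Delta y)=\Phi(z-r)\,Y_2(z+v)\,\Phi(z+u+v)\,\Phi(z+2u-P)\,Y_1(z+u)\,\Phi(z+P).
\]
The factors $Y_1$ and $Y_2$ commute with $w$. By \eqref{pent}, the conjugation
acts on the others as follows:
\begin{gather*}
\Phi(z-r)\mapsto\Phi(z-P)\Phi(z-r),\qquad
\Phi(z+P)\mapsto\Phi(z+r)\Phi(z+P),\\
\Phi(z+u+v)\Phi(z+2u-P)\mapsto\Phi(z+u+v).
\end{gather*}
Lemma~\ref{Lnf} now gives the first assertion.

Let $G=e^{-\pi ip_1p_2}$ and $d=x_1-x_2$, and let $w'=d+\frac12(p_1+p_2)$ be the
flip of $w$. By \eqref{nf}, $\Phi(x_1+y_2)=\Phi(d+p_2)Y_2(d)\Phi(d-p_2)$. Since
$GdG^*=d+\frac12(p_1-p_2)$, we get $\SR=\Phi(w')GY_2(d)G\,\Phi(-w)$. Hence
\[
\Phi(w')^*\,\SR\,\Phi(w)=\zeta\,GY_2(d)G\,e^{\pi iw^2}=\zeta\,G^2e^{\pi iw^2}Y_2(-u).
\]
The operator $G^2e^{\pi iw^2}$ followed by the flip commutes with $P$ and $X$.
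It is decomposable over $P$ with strongly continuous fibres, so it may be
computed at $P=0$. There the flip is $\Pi$, $G^2=\sa^2$, and
$e^{\pi iw^2}=e^{\pi ir^2}=\sa^*\sg\sa$. The product is $\Pi\SF=i\SF^*$, which
gives $B_{12}$.

Applying \eqref{nf} to the canonical pairs $(u,v)$ and $(-v,u)$ gives two other
forms of \eqref{Y12}:
\begin{equation}\label{two}
\begin{aligned}
Y_{12}(z)&=U_2(u)\Phi(z+v)U_2(u)^*\,Y_1(z+u)\,\Phi(z+r)\\
&=\Phi(z-r)\,Y_2(z+v)\,U_1(-v)\Phi(z+u)U_1(-v)^* .
\end{aligned}
\end{equation}
By \eqref{UU}, $Y_2(-u)=\sa U_2(-u)$ is a multiple of $\sa U_2(u)^*$. It
conjugates the first form to
\begin{multline*}
\Phi(z+u+v)Y_1(z+u)\,U_2(-u)\Phi(z-v)U_2(-u)^*\\
=\Phi(z+u+v)Y_1(z+u)\Phi(z+u-v)Y_2(z-v)\Phi(z-u-v).
\end{multline*}
Finally $\SF^*$ substitutes $(u,v)\mapsto(v,-u)$, and the result is $Y_{21}(z)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{T1}: Classification}
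Part (i) follows from Lemma~\ref{Lnf}, because the zeros of $Y_s$ determine
$s\in\Lambda$. For part (ii), Lemma~\ref{Lker} lets us assume that $x$ and $y$
are finite.

\smallskip\noindent\emph{Reduction to $\dim M=1$.}
By Lemma~\ref{Lprod}, $Z(t)W(t')=Z(t')W(t)$ for almost all $(t,t')$. Choose
$t_0$ such that this holds for $t'=t_0$ and almost all $t$, and put
$N(t)=Z(t_0)^{-1}Z(t)$. Then $W(t)=N(t)W(t_0)$. Substituting this back gives
$N(t)N(t')=N(t')N(t)$ almost everywhere.

So the unitaries $N(t)$ lie, for almost all $t$, in a commutative von Neumann
algebra. The constant factor $W(t_0)$ drops out of $y=U(P)XU(P)^*$.
Diagonalizing this algebra therefore writes $V$ as a direct integral of
representations with $\dim M=1$.

\smallskip\noindent\emph{The scalar case.}
Let $\dim M=1$. By Lemma~\ref{Lprod}, $W$ is a constant multiple of $Z$.
Choosing $\eta$ with $W(\eta)\ne0$ in the second identity of that lemma, we find
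$C\in\BC$ with $Z(H'\xi)=CZ(\xi)$ for all $\xi\in\CW$. Equivalently, for all
$g\in\CW$,
\[
\int Z(t)g(t+ib)\,dt=\int\lambda(t)Z(t)g(t)\,dt,\qquad
\lambda(t)=1+qCe^{-2\pi bt}+q^2e^{-4\pi bt}.
\]
Put $Z_1(t)=Z(t)e^{-t^2}$ and $Z_2(t)=\lambda(t)Z(t)e^{-(t-ib)^2}$. Both are in
$L^1\cap L^2$. Taking $g(t)=e^{-(t-ib)^2+2\pi ikt}$ gives
\[
\int Z_2(t)e^{2\pi ikt}dt=e^{-2\pi bk}\int Z_1(t)e^{2\pi ikt}dt .
\]
By the Paley--Wiener theorem, $Z_1$ extends holomorphically to
$-\Re b<\Im t<0$. The extension has bounded $L^2$ norms on horizontal lines, and
its boundary values are $Z_1(t)$ at $t$ and $Z_2(t)$ at $t-ib$.

Thus $Z$ is holomorphic in this strip, and $Z(t-ib)=\lambda(t)Z(t)$ holds for the
boundary values. Use this equation to define $Z$ on the successive strips below.
The $L^2_{\rm loc}$ boundary values match, so $Z$ is holomorphic in the lower
half-plane by Morera's theorem. The same equation continues $Z$ meromorphically
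to $\BC$. The $L^2$ bounds and the mean value property give
$Z(t)=O(e^{c(\Re t)^2})$ in horizontal strips.

It follows that $Y(t)=e^{2\pi it^2}Z(t)$ satisfies all hypotheses of
Lemma~\ref{Ldiv}. So $Y$ is a multiple of $Y_s$ with $s\in\Lambda$. Then $U$ is a
multiple of $U_s$, and the representation is $\CP_s$.

\smallskip\noindent\emph{Conclusion.}
The map $s\mapsto Y_s$ is injective and weak$^*$ continuous, so its inverse is
Borel. Hence $s$ depends measurably on the fibre of the direct integral. We
obtain a normal operator $\Ss$ on $M$, with spectral measure carried by
$\Lambda$, such that
\begin{equation}\label{YS}
Y(z)=Y_\Ss(z).
\end{equation}
The functions $s\mapsto Y_s(z)$, $z\in\BR$, separate the points of $\Lambda$. So
$Y$ determines $\Ss$. The spectral theorem for $\Ss$ gives the decomposition and
its uniqueness. \qed

\subsection{Proof of Theorem~\ref{T2}: Fusion rules}
By Lemmas~\ref{Lnf} and \ref{Lten} we have to diagonalize $Y_{12}$. We compare
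it with
\[
\SK(z)=\Phi(z-r)\,\Phi(z+v)\,\Phi(z+r).
\]
The pair $(r,v)$ is canonical, and we regard vectors of $M$ as functions of $r$
unless stated otherwise. For $0\le\Im z<Q/2$ the operator $\SK(z)$ is bounded.
It is holomorphic in the interior of this strip and strongly continuous up to
$\BR$. An identity between operator functions of this kind extends from the real
line to the strip; we use this repeatedly.

Fix $s_1$. For $|\Im t|<Q/2$ let $Y^t(z)$ denote \eqref{Y12} with $s_2=t$, and
put
\[
m_t(k)=e^{-2\pi itk}Y_1(k+t),\qquad T_t=\Phi(u+t)\,m_t(r).
\]

\smallskip\noindent\emph{Step 1: real $t$.}
Conjugating \eqref{nf} by $e^{\pi iP^2}$ gives
$Y_1(P)\Phi(X)Y_1(P)^*=\Phi(X)Y_1(X+P)\Phi(X+2P)$ for any canonical pair. With
$(P,X)=(r+t,\,z+v-t)$ we find
\[
m_t(r)\SK(z)m_t(r)^*=\Phi(z-r)\,\Phi(z+v-t)\,Y_1(z+u)\,\Phi(z+u+r+t)\,\Phi(z+r).
\]
Now conjugate by $\Phi(u+t)$. By \eqref{pent}, the first factor becomes
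$\Phi(z-r)\Phi(z+v+t)$ and the second becomes $\Phi(z+v-t)\Phi(z+u+v)$. The last
two merge into $\Phi(z+r)$. So $T_t$ is unitary and
\begin{equation}\label{int}
Y^t(z)\,T_t=T_t\,\SK(z),\qquad t,z\in\BR .
\end{equation}

\smallskip\noindent\emph{Step 2: the spectrum of $\SK$.}
The following lemma is known for real $b$ \cite{Ka,TF,SS}. We give a short proof
that covers $|b|=1$ as well.

\begin{lem}\label{LK}
The family $\SK(z)$, $z\in\BR$, is unitarily equivalent to multiplication by
$Y_s(z)$ on $L^2((0,\infty),ds)$.
\end{lem}
\begin{proof}
By \eqref{int} and \eqref{YS}, $\SK(z)=Y_\Ss(z)$ for real $z$. Suppose that the
spectral subspace of $\Ss$ for $i(0,\sigma_0]$ is nonzero for some
$\sigma_0<Q/2$. Let $\sigma>0$ be the norm of $\Ss$ on it. On this subspace
$\SK(i\kappa)=Y_\Ss(i\kappa)$ for $0\le\kappa<Q/2-\sigma$. As
$\kappa\uparrow Q/2-\sigma$ the norm of the right side diverges, while the left
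side stays bounded. This is impossible. So $\Ss\ge0$, and $\SK(z)=Y_\Ss(z)$ for
$0\le\Im z<Q/2$.

Let $\eta\in\CW$ have spectral measure $\nu_\eta$. Let
$z=\lambda+iQ/2-i\epsilon$ with $\lambda\in\BR$ and $\epsilon>0$ small. Then
$\SK(z)\eta=\Phi(z-r)g_z$, where
\[
g_z(\rho)=\int_{\BR-iQ/4}e^{2\pi iz(\rho-k)}\varphi(\rho-k)\,\Phi(z+k)\,\eta(k)\,dk .
\]
This is analytic in $(z,\rho)$ near $\Im z=Q/2$, $\rho\in\BR$. By the asymptotics
of $\Phi$, it is $O(\min(1,e^{-c\rho}))$ for some $c>0$, uniformly for small
$\epsilon\ge0$ and bounded $\lambda$. The factor $\Phi(z-\rho)$ decays
exponentially as $\rho\to-\infty$. It has a simple pole at
$\rho=\lambda-i\epsilon$, so $\epsilon|\Phi(z-\rho)|^2$ behaves as a Poisson
kernel. Thus, locally uniformly in $\lambda$,
\[
\epsilon\|\SK(z)\eta\|^2\longrightarrow c_0|\psi_\lambda(\eta)|^2
\quad(\epsilon\downarrow0),\qquad
\psi_\lambda(\eta)=g_{\lambda+iQ/2}(\lambda),
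\]
where $c_0=\pi|\operatorname{Res}_{iQ/2}\Phi|^2$. On the other hand,
\[
\epsilon\|\SK(z)\eta\|^2=\epsilon\int|\Phi(z+s)\Phi(z-s)|^2\,d\nu_\eta(s).
\]
At $\lambda=0$ an atom of $\nu_\eta$ at $0$ would make this diverge, so there is
none. Multiplied by $d\lambda$, the right side converges vaguely on $(0,\infty)$
to $c_0|\Phi(2\lambda+iQ/2)|^2d\nu_\eta(\lambda)$. Hence
\[
d\nu_\eta(\lambda)=|\psi_\lambda(\eta)|^2\,|\Phi(2\lambda+iQ/2)|^{-2}\,d\lambda .
\]
By polarization, the linear map
$\eta\mapsto\psi_\lambda(\eta)/\Phi(2\lambda+iQ/2)$ extends to an isometry into
$L^2(0,\infty)$ that takes $\Ss$ to multiplication by $\lambda$. Its range is
$L^2(E)$ for some Borel set $E$. For $\eta\ne0$ the analytic function
$\psi_\lambda(\eta)$ has only isolated zeros, so $E$ has full measure.
\end{proof}

Steps 1 and 2 prove the theorem when $s_2$ is real. The case of real $s_1$
follows by applying the braiding. So let $s_j=i\sigma_j$ with $0<\sigma_j<Q/2$.

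\smallskip\noindent\emph{Step 3: continuation in $t$.}
Fix $\kappa\in(\sigma_2,Q/2)$. The operator $\SK_\kappa=\SK(i\kappa)$ is
injective and commutes with the $\SK(z)$. Let $\CD=\Ran\SK_\kappa$. For real $t$,
\begin{align*}
e^{2\pi itr}\SK_\kappa&=\Phi(i\kappa-r)\,\Phi(i\kappa+t+v)\,\bigl[e^{2\pi itr}\Phi(i\kappa+r)\bigr],\\
e^{2\pi itv}\SK_\kappa&=\Phi(i\kappa+t-r)\,\bigl[e^{2\pi itv}\Phi(i\kappa+v)\bigr]\,\Phi(i\kappa+r).
\end{align*}
The right sides are bounded for $-\kappa<\Im t\le0$ and holomorphic in the
interior. Also $e^{-2\pi\kappa r}\Phi(i\kappa-r)$ is bounded. So
$e^{2\pi\kappa'|r|}\SK_\kappa$ and $e^{2\pi\kappa'v}\SK_\kappa$ are bounded for
$0\le\kappa'<\kappa$. In particular, elements of $\CD$ extend holomorphically to
$0<\Im r<\kappa$.

Again for real $t$, we have
$e^{2\pi itu}m_t(r)=e^{\pi it^2}Y_1(r)e^{2\pi itv}$. Hence
\[
T_t=\bigl[1_{u<0}\Phi(u+t)\bigr]m_t(r)
+\bigl[1_{u\ge0}\Phi(u+t)e^{-2\pi itu}\bigr]e^{\pi it^2}Y_1(r)e^{2\pi itv}.
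\]
For $-\kappa<\Im t\le0$ the two brackets are bounded, and
$m_t(k)=O(e^{2\pi|\Im t||k|})$ on $\BR$. Thus $A_t=T_t\SK_\kappa$ continues to a
bounded operator function on this strip. It is holomorphic inside and strongly
continuous up to $\BR$. The operator $\Phi(u+t)^{-1}$ is bounded there too. By
continuation,
\begin{equation}\label{At}
Y^t(z)A_t=A_t\SK(z),\qquad \Phi(u+t)^{-1}A_t=m_t(r)\SK_\kappa .
\end{equation}
So $T_t$ is defined on $\CD$, and \eqref{int} remains true on $\CD$.

The space $\CD$ contains every $\tau$ that is holomorphic near the strip
$0\le\Im r\le\kappa$ and has Gaussian decay there. Indeed,
$\tau_1=\Phi(i\kappa-r)^{-1}\tau$ is of the same kind, so it lies in
$\Dom e^{2\pi\kappa v}$. Thus $\tau_2=\Phi(i\kappa+v)^{-1}\tau_1$ is in $L^2$.
The vector
$e^{2\pi itr}\tau_2=\Phi(i\kappa+t+v)^{-1}e^{2\pi itr}\tau_1$ continues to
$-\kappa\le\Im t\le0$. Hence
$\tau_2\in\Dom e^{2\pi\kappa r}=\Dom\Phi(i\kappa+r)^{-1}$, and $\tau\in\CD$.

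Now take $t=-i\sigma_2$, so that $Y^t=Y_{12}$ is unitary. By \eqref{At}, $A_t$ is
injective, and the isometry in its polar decomposition intertwines $\SK$ with
$Y_{12}$. So $\overline{\Ran A_t}$ carries the direct integral in \eqref{fus}. It
remains to study the invariant subspace $N=(\Ran A_t)^\perp$.

\smallskip\noindent\emph{Step 4: the cokernel.}
The passage from functions of $u$ to functions of $r$ has kernel
$c_1e^{\pi i(u-r)^2}$ with $|c_1|=1$. For $0<\Im\rho<-\Im t<Q/2$, the formula
\[
\ell^t_\rho(\xi)=c_1\int e^{\pi i(u-\rho)^2}\,\Phi(u+t)^{-1}\xi(u)\,du
\]
defines a bounded functional on $M$, holomorphic in $(t,\rho)$. It is the value
at $r=\rho$ of the holomorphic extension of $\Phi(u+t)^{-1}\xi$. Therefore
\begin{equation}\label{ev}
\ell^t_\rho(T_t\tau)=m_t(\rho)\tau(\rho),\qquad\tau\in\CD,\quad -\Im t<\kappa .
\end{equation}

Let $t=-i\sigma_2$ again. Since $\Re b^{-1}\ge Q/2$, the zeros of $m_t$ in the
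closed upper half-plane are simple, and they are the points
\[
\rho_j=i(\sigma_1+\sigma_2-Q/2-jb),\qquad j\ge0,\quad\Im\rho_j\ge0 .
\]
They all satisfy $\Im\rho_j<\sigma_2$. By \eqref{ev}, the functionals
$\ell^t_{\rho_j}$ with $\Im\rho_j>0$ vanish on $\Ran A_t$. They are linearly
independent.

Conversely, let $\xi\in N$, and put $L(r)=\prod_j(r-\rho_j)$. For $f\in\CW$ we
have $Lf/m_t\in\CD$ by Step 3. So $\xi$ is orthogonal to $\Phi(u+t)L(r)\CW$. On
functions of $u$, the operator $r$ is $u+\frac1{2\pi i}\partial_u$. Thus
$\overline{\xi(u)}\Phi(u+t)$ is a distributional solution of the ordinary
differential equation transposed to $L(r)$, and
\[
\overline{\xi(u)}\,\Phi(u+t)=\sum_jc_je^{\pi i(u-\rho_j)^2}.
\]
If some $\rho_j$ equals $0$, its coefficient vanishes, because $\xi$ is square
integrable near $u=-\infty$. So the $\ell^t_{\rho_j}$ with $\Im\rho_j>0$ form a
basis of the dual of $N$.

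\smallskip\noindent\emph{Step 5: the discrete eigenvalues.}
Let $f\in\CW$ and $z\in\BR$. We claim that
\begin{equation}\label{ker}
\ell^t_\rho\bigl(Y^t(z)\Phi(u+t)f\bigr)=m_t(\rho)\Phi(z-\rho)
\int_{\BR+i\epsilon}e^{2\pi iz(\rho-k)}\varphi(\rho-k)\,\Phi(z+k)\frac{f(k)}{m_t(k)}\,dk
\end{equation}
whenever
$\max(0,\sigma_1-\Im t-Q/2)<\epsilon<\Im\rho<-\Im t<Q/2$.
For small $|\Im t|$ the function $m_t$ has no zeros in the closed upper
half-plane, so $f/m_t\in\CD$. Then \eqref{ker} follows from \eqref{int} and
\eqref{ev}. Both sides are holomorphic on the stated convex set of pairs
$(t,\rho)$, which proves the claim.

Put $t=-i\sigma_2$ and move the contour slightly below $\BR$. This picks up the
residues at $k=\rho_j$, and the resulting formula holds for $0<\Im\rho<\sigma_2$
by continuation. Let $\rho\to\rho_n$, where $\Im\rho_n>0$. The zero of $m_t(\rho)$
removes the integral. It also removes every residue term except those in which
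$\varphi(\rho-\rho_j)$ has a pole at $\rho_n$. These are the terms with $j\le n$,
and the poles are simple. Since $\varphi$ has residue $i/2\pi$ at $0$, the term
$j=n$ tends to $\Phi(z-\rho_n)\Phi(z+\rho_n)f(\rho_n)$.

Now $f(\rho_j)=\ell^t_{\rho_j}(\Phi(u+t)f)$, and $\Phi(u+t)\CW$ is dense in $M$.
Hence
\[
\ell^t_{\rho_n}\circ Y_{12}(z)=Y_{\rho_n}(z)\,\ell^t_{\rho_n}
+\sum_{j<n}c_{nj}(z)\,\ell^t_{\rho_j}
\]
for some coefficients $c_{nj}(z)$. So $Y_{12}(z)$ is triangular on $N$, with
diagonal entries $Y_{\rho_n}(z)$. By \eqref{YS}, the operator $\Ss$ has the
simple eigenvalues $\rho_n$ on $N$. These are the discrete summands in
\eqref{fus}. \qed

\subsection{Proof of Theorem~\ref{T3}: The R-operator}
The intertwining property is part of Lemma~\ref{Lten}. Write $Y_{12}=Y_\Ss$, so
that $Y_{12}(0)=\zeta e^{\pi i\Ss^2}$, and put $\theta_j=e^{2\pi is_j^2}$. Since
$i\zeta^3=e^{\pi iQ^2/4}$,
\begin{equation}\label{Om}
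\Omega=i\zeta^4e^{\pi i(s_1^2+s_2^2)}\,Y_{12}(0)^{-1}.
\end{equation}

Multiply the two forms \eqref{two} at $z=0$. Use
$\Phi(r)\Phi(-r)=\zeta e^{\pi ir^2}$, the relation
$e^{\pi ir^2}ve^{-\pi ir^2}=u$, the identity $\sa^2e^{\pi ir^2}=\SF$, and
\eqref{UU}. This gives
\[
Y_{12}(0)^2=\zeta^3\theta_1\,U_2(u)\,\Phi(v)\,\SF\,\Phi(u)\,U_1(-v)^*
=\zeta^4\theta_1\,U_2(u)\,\sg\,\SF\,U_1(-v)^* .
\]
On the other hand, Lemma~\ref{Lten} and \eqref{Four} give
\[
B_{21}B_{12}=i\zeta^2\,Y_1(-v)\,\Pi\,Y_2(-u)=i\zeta^2\,U_1(-v)\,\sg\,\Pi\,\sa\,U_2(-u).
\]
Since $\Pi\,\sg\sa\sg\,\SF=i$, the product of these two operators is
$B_{21}B_{12}Y_{12}(0)^2=-\zeta^8\theta_1\theta_2$. By \eqref{Om},
$B_{21}B_{12}=\Omega^2$.

If $s_1=s_2$, the first form in \eqref{two} gives
\[
Y_{12}(0)=U_1(u)\Phi(v)\,\sa\,\Phi(u-v)=\zeta\,U_1(u)\,\sg\sa .
\]
Therefore $B_{12}Y_{12}(0)=i\zeta^4\theta_1\SF^*\sa\sg\sa=i\zeta^4\theta_1$, that
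is, $B_{12}=\Omega$. In this case any choice of $\SC_{s_1s_1}$ works.

If $s_1\ne s_2$, choose $\SC_{s_1s_2}$ for one of the two orders and define
$\SC_{s_2s_1}=\Omega\,\SC_{s_1s_2}\SB_{s_1s_2}^{-1}$. The relation for the other
order then follows from $\SB_{s_2s_1}\SB_{s_1s_2}=\Omega^2$. \qed

\appendix
\section{The Yang--Baxter equation and the quantum group $SL_q^+(2,\BR)$}\label{App}

Let $(p,x)$ and $(p',y)$ be pairs on $V$ that satisfy the first and the second
relation in \eqref{cov}, respectively. On $\CP_0\ot V\ot\CP_0$ put
$G_{12}=e^{-\pi ip_1p'_2}$, $G_{13}=e^{-\pi ip_1p_3}$, $G_{23}=e^{-\pi ip_2p_3}$,
and
\begin{equation}\label{LL}
L_{12}=G_{12}\Phi(x_1+y_2)G_{12},\qquad L'_{23}=G_{23}\Phi(x_2+y_3)G_{23}.
\end{equation}

\begin{lem}\label{LYB}
The equation
\begin{equation}\label{YB}
L_{12}\,\SR_{13}\,L'_{23}=L'_{23}\,\SR_{13}\,L_{12}
\end{equation}
holds if and only if $p$ and $p'$ commute, $p'-p$ commutes with $x$ and $y$, and
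$(\frac12(p+p'),x,y)$ is a unitary representation.
\end{lem}
\begin{proof}
Conjugate \eqref{YB} by $e^{2\pi itp_1}$ and let $t\to-\infty$. The factors
containing $x_1$ tend strongly to $1$. It follows that $L'_{23}$ commutes with
$p'_2+p_3$. Sending $y_3$ to $-\infty$ in the same way shows that $p'$ commutes
with $p$. As $L'_{23}$ also commutes with $p_2+p_3$, it commutes with $p'-p$, and
so does $x$. The argument for $y$ is symmetric.

Assume these commutation relations. Put $G=G_{12}G_{13}G_{23}$ and
$\bar p=\frac12(p+p')$. Moving the Gaussians outwards turns the two sides of
\eqref{YB} into
\begin{gather*}
G\,\Phi(x_1+y_2)\Phi(x_1+y_3-\bar p_2)\Phi(x_2+y_3)\,G,\\
G\,\Phi(x_2+y_3)\Phi(x_1+y_3+\bar p_2)\Phi(x_1+y_2)\,G .
\end{gather*}
The commuting operators $x_1$ and $y_3$ have joint spectrum $\BR^2$. So equality
is equivalent to \eqref{rel} for all $\alpha,\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
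Let $b$ be real. We use the following known facts.

(a) The positive quantum Borel group $\mathbb B$ is a locally compact quantum
group \cite{WZ,I,DSSV}. Its von Neumann algebra and that of its dual are copies
of $B(L^2(\BR))$, generated by $(p,x)$ and by $(p,y)$. Up to left/right
conventions, its multiplicative unitary, as an element of their tensor product,
is \eqref{R}.

(b) Unitary representations of the quantum group given by the Drinfeld double
construction for $\mathbb B$ are the Yetter--Drinfeld pairs \cite{BV,Ro}. These
are pairs $(L,L')$ of unitary corepresentations of $\mathbb B$ and of its dual
that satisfy \eqref{YB}. The quantum group $SL_q^+(2,\BR)$ is obtained from the
double \cite{DSSV} by identifying the two Cartan generators.

(c) If the reduced C$^*$-algebra of the dual of a locally compact quantum group
has a character, it equals the universal one \cite{BeT}. Every unitary
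corepresentation is then obtained by applying a nondegenerate representation of
this algebra to one leg of the multiplicative unitary \cite{Ku}.

It remains to identify the reduced algebra $A_r$, which is the closed span of
the slices of $\SR$ in the first leg. Let $A=C_0([-\infty,\infty))\rtimes\BR$,
acting on $L^2(\BR)$ through $y$ and $p$. It is an extension of $C_0(\BR)$ by the
compact operators. A slice of $\SR$ by two Schwartz vectors has the form
$\int e^{2\pi i\tau p}(\Phi*h_\tau)(y)\,d\tau$, with $h$ a Schwartz function of
two variables. Here $\Phi*h_\tau\in C_0([-\infty,\infty))$, because $\Phi$ tends
to $1$ at $-\infty$ and oscillates like $e^{\pi iz^2}$ at $+\infty$. Hence
$A_r\subset A$.

By (a), $A_r$ acts irreducibly. Its commutators are compact, so it contains all
compact operators. Its image in $C_0(\BR)$ contains the slices of
$e^{-2\pi ip_1p_2}$, which are dense. Thus $A_r=A$. The same argument applies to
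the other leg.

The algebra $A$ has the character $p=0$, $y=-\infty$, and its nondegenerate
representations are the covariant pairs. By (c), every pair $(L,L')$ is of the
form \eqref{LL}. By (b) and Lemma~\ref{LYB}, the unitary representations of the
double are those of Definition~1, together with a commuting self-adjoint operator
$p'-p$. Those of $SL_q^+(2,\BR)$ are the ones with $p'=p$. Theorem~\ref{T1} lists
them, and it shows that each generates a von Neumann algebra of type~I.
\end{proof}

\end{document}
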